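\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TC}{\mathrm{TC}^0}
\newcommand{\AC}{\mathrm{AC}^0}
\DeclareMathOperator{\spn}{span}

\title{Hard Attention Transformers on Data Sequences:\\
An Elementary Proof of the $\TC$ Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergstr\"a\ss er, K\"ocher, Lin and Zetzsche proved that Unique Hard Attention
Transformers (UHAT) on sequences of rational vectors lie in $\TC$ but not in
$\AC$. The upper bound allows arbitrary real weights and positional encodings,
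and its proof passes through polynomial constraints, convex geometry and
circuits for rational arithmetic. We give a short proof that needs none of
these. Each number in the run of the transformer is viewed as a quotient of two
real linear combinations of Boolean gates. Sums and products then cost one layer
of AND gates, and signs are found by counting modulo a small integer. The upper
bound is proved from the definition of a majority gate. The only result quoted
for the lower bound is that majority is not in $\AC$.
\end{abstract}

\section{Introduction}

Much of what is known about the limits of transformers \cite{Vaswani} comes from
simulating them by shallow circuits (see the survey \cite{survey}). Over a
finite alphabet, for example, \emph{Unique Hard Attention Transformers (UHAT)}
accept only languages in $\AC$ \cite{HAF}. Motivated by time series,
Bergstr\"a\ss er, K\"ocher, Lin and Zetzsche \cite{BKLZ} considered \emph{data
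sequences}, whose letters are vectors in $\Q^d$. Their main result is the
following.

\begin{theorem}[\cite{BKLZ}]\label{thm:main}
Every language of data sequences accepted by a UHAT, with arbitrary real weights
and an arbitrary positional encoding, belongs to $\TC$. Some UHAT, even without
positional encoding and masking, accepts a language that is $\TC$-complete and
does not belong to $\AC$.
\end{theorem}

\paragraph{Existing proofs.}
The upper bound is proved in \cite{BKLZ} by translating a UHAT into a Boolean
combination of polynomial inequalities with boundedly many alternations. The
real coefficients are then replaced by short rationals, using the decomposition
theorem for polyhedra with size bounds and Carath\'eodory's theorem. Finally,
the inequalities are evaluated by $\TC$ circuits for rational arithmetic, which
rely on iterated multiplication. We know of no other proof in this generality.
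Chiang \cite{Chiang} simulates average hard attention directly, but assumes
rational weights and positional encodings of polynomial bit length. Ehrmuth and
Strieker \cite{ES} allow real weights, but their circuits compute with real
numbers instead of bits.

\medskip\noindent
\textbf{Our contribution} is a self-contained proof of Theorem~\ref{thm:main}
that follows the run of the transformer directly. It has no intermediate
formalism of constraints, no geometry, no bounds on the bit lengths of
intermediate values, and no circuits for adding or multiplying binary numbers.

\paragraph{Technical challenges.}
The obstacle to a direct simulation is that a circuit cannot write down a real
number, and rounding the weights of a UHAT can change its language even on short
inputs \cite{BKLZ}. We therefore never write the numbers down. We only maintain
that each of them \emph{equals} a quotient of two real linear combinations of
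gates that have already been built. Arithmetic preserves this property by the
distributive law (Lemma~\ref{lem:closure}). The coefficients matter only when a
sign is needed. By the pigeonhole principle, a linear combination of $t$ bits
takes only polynomially many orders of magnitude, and a circuit can inspect all
of them in parallel (Lemma~\ref{lem:sign}).

\paragraph{Connections to threshold circuits.}
Our ingredients have a history. Maass \cite{Maass} simulated constant-depth
neural nets with piecewise polynomial activations and real weights by threshold
circuits. We do not use his theorem, but Step~I is a simple form of his idea of
treating products of weights as new linear parameters. Real linear combinations
of gates are also studied in their own right \cite{Williams}. The statement of
Lemma~\ref{lem:sign} is classical: it is usually derived from the weight bound
of Muroga, Toda and Takasu \cite{MTT} and circuits for iterated addition
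\cite{CSV}. Our proof avoids both by combining two other known ideas. The first
is Goemans' observation that geometrically decreasing sequences of subset sums
are short (see \cite{Radzik}), which we prove by the standard count of distinct
subset sums \cite{Erdos}. The second is to round the weights at every scale and
reduce them modulo a small number \cite{GHR,GK,Hofmeister}. Attended positions
are selected by pairwise comparisons, as in \cite{HAF,BKLZ}.

\paragraph{Notation.}
We write $[P]\in\{0,1\}$ for the truth value of $P$. A \emph{circuit} on words
$w$ of length $N$ has input gates $[w_i=a]$ for all positions $i$ and letters
$a$, the constants $0$ and $1$, NOT gates, and AND, OR and majority gates of
unbounded fan-in. Its size is its number of gates and wires. The class $\TC$ is
given by nonuniform families of circuits of constant depth and polynomial size,
and $\AC$ by such families without majority gates. Completeness refers to $\AC$
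reductions with oracle gates, so majority is $\TC$-complete by definition.

We use majority gates only for \emph{counting}: any predicate of the number of
ones on $m$ wires has a circuit of constant depth and size polynomial in $m$.
Indeed, ``at least $h$ ones'' is a majority gate padded with constants,
``exactly $h$ ones'' is a Boolean combination of two such gates, and we take an
OR over the admissible $h$.

\section{Transformer encoders and their languages}

We work with the model of \cite{BKLZ}.

\paragraph{Layers.}
An \emph{attention layer} consists of affine maps $A,B,C$ of matching dimensions
with real coefficients. It replaces each vector $\bm v_i$ of a sequence by
$C(\bm v_i,\bm a_i)$, where $\bm a_i=\bm v_j$ for the least $j$ that maximizes
the score
\[ s_{ij}=\langle A\bm v_i,B\bm v_j\rangle. \]
With \emph{masking}, $j$ ranges over a nonempty set of positions that depends
only on $i$ and the length of the sequence. A \emph{ReLU layer} applies
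$u\mapsto\max\{0,u\}$ to one fixed coordinate of every vector. A \emph{UHAT} is
a finite composition of such layers.

\paragraph{Accepted languages.}
A UHAT comes with a \emph{positional encoding}, which is any function
$p\colon\N\times\N\to\R^s$, and a real acceptance vector $\bm\tau$. Given
$\bm x_1,\dots,\bm x_n\in\Q^d$ with $n\ge1$, it is run on
\[ (p(1,n+1),\bm x_1),\ \dots,\ (p(n,n+1),\bm x_n),\ (p(n+1,n+1),\bm 0). \]
It accepts if its first output vector $\bm v_1$ satisfies
$\langle\bm\tau,\bm v_1\rangle>0$. A UHAT \emph{without positional encoding} is
the special case $p(i,n+1)=[i\le n]$, which only marks the end of the input.

\section{UHAT and \texorpdfstring{$\TC$}{TC0}}

We prove the upper bound of Theorem~\ref{thm:main} in three steps, and then the
lower bound.

\paragraph{Input encoding}
As in \cite{BKLZ}, an integer is written as a binary \emph{numeral}, possibly
with a minus sign. Numerals are joined by three \emph{separators}: $/$ between
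numerator and denominator, $\square$ between coordinates, and $\#$ between
vectors. Denominators are nonzero, and fractions need not be reduced. A language
of data sequences is identified with the set of all encodings of its members.

\paragraph{Step I: Numbers as combinations of gates}
Fix $n\le N$, and let $W$ be the set of words of length $N$ that encode
sequences of $n$ vectors. Every number in the run of a UHAT is a function
$W\to\R$, and so is every gate of a circuit $K$ on words of length $N$. Let
$\spn K$ be the real linear span of the gates of $K$. We say that $K$
\emph{represents} $u\colon W\to\R$ if
\[ u=f/g\qquad\text{for some $f,g\in\spn K$ such that $g$ has no zero on $W$.} \]
The coefficients of $f$ and $g$ are arbitrary and are not part of the circuit.
For example, if gates $y_0,\dots,y_k$ hold the binary digits of an integer $z$,
then $\sqrt2\,z=\sum_i\sqrt2\cdot2^iy_i$ is represented at no further cost.
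Every circuit represents its own gates and all real constants, and a represented
function stays represented when gates are added.

The \emph{square} $K^2$ is obtained from $K$ by adding the AND of every pair of
gates. Its depth is larger by at most one, and its size is at most quadratic.
If $y_1,y_2,\dots$ are the gates of $K$, then
\begin{equation}\label{eq:product}
\Bigl(\sum_i c_iy_i\Bigr)\Bigl(\sum_j c'_jy_j\Bigr)
=\sum_{i,j}c_ic'_j\,(y_i\wedge y_j)\ \in\ \spn K^2 .
\end{equation}

\begin{lemma}\label{lem:closure}
Suppose that $K$ represents $u_1,\dots,u_m$. Then $K^2$ represents
\begin{enumerate}
\item[(a)] all sums $u_i+u_j$ and all products $u_iu_j$;
\item[(b)] $\sum_je_ju_j$, whenever $e_1,\dots,e_m$ are gates of $K$ of which
exactly one is true on each word of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $u_j=f_j/g_j$ and apply \eqref{eq:product} to
\[
u_i+u_j=\frac{f_ig_j+f_jg_i}{g_ig_j},\qquad
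u_iu_j=\frac{f_if_j}{g_ig_j},\qquad
\sum_je_ju_j=\frac{\sum_je_jf_j}{\sum_je_jg_j}.
\]
None of these denominators has a zero on $W$.
\end{proof}

\paragraph{Step II: Finding signs by counting}
The sign of a represented function $f/g$ is that of $fg\in\spn K^2$. Hence the
next lemma, applied to the gates of $K^2$, yields a gate for $[f/g>0]$.

\begin{lemma}\label{lem:sign}
Let $f(y)=c_1y_1+\dots+c_ty_t$ with $c_1,\dots,c_t\in\R$. On $\{0,1\}^t$, the
function $[f(y)>0]$ has a circuit of constant depth and size polynomial in $t$.
Both bounds are independent of the $c_i$.
\end{lemma}
\begin{proof}
We may assume that $f$ is not identically zero.

\emph{There are few scales.} Let $\alpha_1$ be the largest value of $|f|$, and
let $\alpha_{k+1}$ be its largest value in $(0,\alpha_k/2]$, as long as there is
one. This gives $\alpha_1>\dots>\alpha_q$ such that every nonzero value of $|f|$
lies in some interval $(\alpha_k/2,\alpha_k]$. Each $\alpha_k$ exceeds the sum
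of all later ones, so the $2^q$ subset sums of $\alpha_1,\dots,\alpha_q$ are
distinct. As each $\alpha_k$ is of the form $\pm f(y)$, each subset sum is of
the form $\sum_iz_ic_i$ with integers $|z_i|\le q$. Therefore
\[ 2^q\le(2q+1)^t. \]
Thus $q\le t\log_2(2q+1)=O(t\sqrt q)$, and so $q=O(t^2)$.

\emph{One count for each scale.} The integer
$r_k=\sum_i\lfloor4tc_i/\alpha_k\rfloor\,y_i$ differs from $4tf(y)/\alpha_k$ by
less than $t$. Let $\rho_k$ be its residue modulo $10t$, taken in $[-5t,5t)$. If
$|f(y)|\le\alpha_k$, then $|r_k|<5t$ and hence $\rho_k=r_k$. This shows
\begin{equation}\label{eq:reading}
\bigl|\rho_k-4tf(y)/\alpha_k\bigr|<t
\qquad\text{whenever }|f(y)|\le\alpha_k.
\end{equation}
Our circuit looks for the least $k$ with $|\rho_k|\ge t$, and accepts if it
exists and $\rho_k>0$. That is, it computes
\[ \bigvee_{k\le q}\Bigl([\rho_k\ge t]\wedge
   \bigwedge_{j<k}\bigl[\,|\rho_j|<t\,\bigr]\Bigr). \]
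To evaluate a condition on $\rho_k$, take
$(\lfloor4tc_i/\alpha_k\rfloor\bmod10t)$ copies of each $y_i$. These are fewer
than $10t^2$ wires, and the number of ones on them determines $\rho_k$. By
counting, the circuit has constant depth and polynomial size.

\emph{Correctness.} If $f(y)=0$, then \eqref{eq:reading} gives $|\rho_k|<t$ for
all $k$, and the circuit rejects. Otherwise, choose $j$ with
$\alpha_j/2<|f(y)|\le\alpha_j$. Then \eqref{eq:reading} applies to all $k\le j$,
and for $k=j$ it gives $|\rho_j|>2t-t=t$. So the least $k$ with $|\rho_k|\ge t$
exists and is at most $j$. For this $k$, \eqref{eq:reading} shows that $f(y)$
has the sign of $\rho_k$.
\end{proof}

\paragraph{Step III: Running the transformer}
We can now go through the layers in order.

\begin{proposition}\label{prop:upper}
The language of every UHAT with positional encoding, with or without masking,
belongs to $\TC$.
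\end{proposition}
\begin{proof}
Fix $N$, $n$ and $W$ as in Step~I. We build a circuit in a constant number of
\emph{rounds}. Each round adds constant depth and takes the size from $S$ to
$(S+N)^{O(1)}$, where all constants depend only on the UHAT. The final circuit
thus has constant depth and polynomial size. Squaring is a round. By Step~II, so
is adding in parallel the gates $[u>0]$ for polynomially many represented
functions $u$. We maintain that all coordinates of the current sequence
$\bm v_1,\dots,\bm v_{n+1}$ are represented.

\emph{Input.} Position $i$ of the word $w$ belongs to the $k$-th numeral if
$w_i$ is not a separator and exactly $k-1$ separators precede it. Counting gives
a gate $h_{k,i}$ for this, and we put $h_{k,i}=0$ for $i>N$. For $k\le2dn$ and
$0\le\ell<N$, the gates
\[
\sigma_k=\bigvee_i\bigl([w_i={-}]\wedge h_{k,i}\bigr),\qquad
\beta_{k,\ell}=\bigvee_i\bigl([w_i=1]\wedge h_{k,i}\wedge h_{k,i+\ell}
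 \wedge\neg h_{k,i+\ell+1}\bigr)
\]
hold the sign and the digits of the $k$-th numeral. After squaring, its value
$z_k=(1-2\sigma_k)\sum_\ell2^\ell\beta_{k,\ell}$ lies in the span. So the input
coordinates $z_{2k-1}/z_{2k}$ are represented. Since $n$ is fixed, the
positional encodings and the final zero vector are constants, and are
represented too.

\emph{ReLU layer.} For each affected coordinate $u$, add the gate $[u>0]$. After
squaring, $\max\{0,u\}=u\cdot[u>0]$ is represented by
Lemma~\ref{lem:closure}(a).

\emph{Attention layer.} Each difference $s_{ij}-s_{ik}$ of scores is obtained
from represented functions by a constant number of additions and
multiplications. By Lemma~\ref{lem:closure}(a), all these differences are
represented after a constant number of squarings. Add the $(n+1)^3$ gates
$[s_{ij}>s_{ik}]$, and then the gates
\[ e_{ij}=\bigwedge_{k<j}[s_{ij}>s_{ik}]\ \wedge\
          \bigwedge_{k>j}\neg[s_{ik}>s_{ij}]. \]
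With masking, $j$ and $k$ range over the positions allowed for $i$. The gate
$e_{ij}$ is true exactly when $i$ attends to $j$. After squaring, the
coordinates of $\bm a_i=\sum_je_{ij}\bm v_j$ are therefore represented by
Lemma~\ref{lem:closure}(b). After a constant number of further squarings, so are
those of $C(\bm v_i,\bm a_i)$.

\emph{Output.} After the last layer, represent
$\langle\bm\tau,\bm v_1\rangle$ in the same way and add the gate
$[\langle\bm\tau,\bm v_1\rangle>0]$. It decides acceptance for all $w\in W$.
Membership in $W$ is itself decided by counting and Boolean gates: there must be
$2dn-1$ separators, the $k$-th of them must be the prescribed symbol, every
numeral must be well formed (a condition on neighboring letters), and every
denominator must contain a $1$. Take the AND of these two tests, and finally the
OR over all $n\le N$.
\end{proof}

For the lower bound we use the same language as \cite{BKLZ}, where its hardness
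is deduced from Buss's theorem on the graph of multiplication \cite{Buss}. To be
self-contained we include a direct reduction, for which we claim no novelty. It
uses exponents with distinct differences, in the manner of Erd\H{o}s and Tur\'an
\cite{ET}.

\begin{proposition}\label{prop:lower}
Let $L\subseteq(\Q^2)^+$ consist of the sequences whose first vector $(x,x')$
satisfies $x>x'$. Then $L$ is accepted by a UHAT without positional encoding and
masking, is $\TC$-complete, and is not in $\AC$.
\end{proposition}
\begin{proof}
Without positional encoding, the first vector is $(1,x,x')$. So $L$ is accepted
using the layer $C(\bm v,\bm a)=\bm v$ and $\bm\tau=(0,1,-1)$. In particular,
$L\in\TC$ by Proposition~\ref{prop:upper}.

We reduce majority to $L$. Given bits $y_1,\dots,y_{m-1}$ with $m\ge2$, put
$y_m=1$ and $k=\lceil m/2\rceil$. For $1\le i\le m$ let
$\lambda_i=m(2mi^2+i)$, and let $\Lambda=\lambda_m$. The differences
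$\lambda_i-\lambda_j$ with $i\ne j$ are distinct. Indeed,
\[ (\lambda_i-\lambda_j)/m=(i-j)\bigl(2m(i+j)+1\bigr) \]
determines $i-j$ through its residue modulo $2m$, and then it determines $i+j$.
Define the positive integers
\[
a=\sum_iy_i2^{\lambda_i},\qquad
b=\sum_j2^{\Lambda-\lambda_j},\qquad
c=k2^\Lambda+\sum_{i\ne j}y_i2^{\Lambda+\lambda_i-\lambda_j}.
\]
Then $ab-c=(y_1+\dots+y_m-k)2^\Lambda$. Hence the sequence consisting of the
single vector $(a/1,\,c/b)$ is in $L$ if and only if $y_1+\dots+y_{m-1}\ge k$,
that is, more than half of the given bits are $1$.

No carries occur in these sums: in each of them the exponents are distinct
multiples of $m$, and $k<2^m$. Since $y_m=1$, the lengths of $a,b,c$ depend only
on $m$. So every letter of the encoding is either fixed or one of the $y_i$.
This is an $\AC$ reduction, and $L$ is $\TC$-hard. As majority is not in $\AC$
\cite{FSS}, neither is $L$.
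\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} together prove
Theorem~\ref{thm:main}.

\section{Concluding remarks}

The upper bound comes down to two facts: a product of linear combinations of
gates is a linear combination of AND gates, and a linear combination of bits has
few orders of magnitude. The real parameters of the transformer affect the
circuit only through the wiring of the sign tests.

\paragraph{Limitations.}
Our circuits are nonuniform, which is unavoidable when weights and positional
encodings may be uncomputable. Uniform bounds for rational, efficiently
computable parameters are discussed in \cite{BKLZ,Chiang}. We have not tried to
keep the circuits small: the degree of our size bound is exponential in the
number of rounds.

\paragraph{Further directions.}
The authors of \cite{BKLZ} also ask about \emph{average} hard attention on data
sequences, where $\bm a_i$ is the mean of all $\bm v_j$ of maximal score. The
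upper bound extends to this model if one quotes that the product of polynomially
many binary integers is computable in $\TC$ \cite{HAB}. Let $D$ be the product
of all input denominators, and add gates for the signs and digits of $D$ and of
$Dx$ for every input coordinate $x$. Now maintain that $D$, and $Du$ for every
current coordinate $u$, lie in the span. Affine maps preserve this, and a ReLU
only multiplies by a gate. For attention, comparisons and counting give gates
$e_{ijh}$ stating that $j$ is one of exactly $h$ positions of maximal score for
$i$. After squaring, the coordinates of
$D\bm a_i=\sum_{j,h}h^{-1}e_{ijh}\,D\bm v_j$ lie in the span. Our method does
not cover softmax attention, since we have no analogue of
Lemma~\ref{lem:closure} for the exponential function.

\begin{thebibliography}{99}\small

\bibitem{BKLZ} P.~Bergstr\"a\ss er, C.~K\"ocher, A.~W.~Lin and G.~Zetzsche.
The power of hard attention transformers on data sequences: A formal language
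theoretic perspective. In \emph{NeurIPS}, 2024. arXiv:2405.16166.

\bibitem{Buss} S.~R.~Buss. The graph of multiplication is equivalent to
counting. \emph{Information Processing Letters} 41:199--201, 1992.

\bibitem{CSV} A.~K.~Chandra, L.~Stockmeyer and U.~Vishkin. Constant depth
reducibility. \emph{SIAM Journal on Computing} 13, 1984.

\bibitem{Chiang} D.~Chiang. Transformers in uniform $\TC$. \emph{Transactions
on Machine Learning Research}, 2025. arXiv:2409.13629.

\bibitem{ES} L.~Ehrmuth and L.~Strieker. Average attention transformers and
arithmetic circuits. arXiv:2605.04683, 2026.

\bibitem{Erdos} P.~Erd\H{o}s. Problems and results in additive number theory.
In \emph{Colloque sur la Th\'eorie des Nombres} (Bruxelles, 1955), 1956.

\bibitem{ET} P.~Erd\H{o}s and P.~Tur\'an. On a problem of Sidon in additive
number theory, and on some related problems. \emph{Journal of the London
Mathematical Society} 16, 1941.

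\bibitem{FSS} M.~Furst, J.~B.~Saxe and M.~Sipser. Parity, circuits, and the
polynomial-time hierarchy. \emph{Mathematical Systems Theory} 17:13--27, 1984.

\bibitem{GHR} M.~Goldmann, J.~H\aa stad and A.~Razborov. Majority gates vs.\
general weighted threshold gates. \emph{Computational Complexity} 2, 1992.

\bibitem{GK} M.~Goldmann and M.~Karpinski. Simulating threshold circuits by
majority circuits. \emph{SIAM Journal on Computing} 27, 1998.

\bibitem{HAF} Y.~Hao, D.~Angluin and R.~Frank. Formal language recognition by
hard attention transformers: Perspectives from circuit complexity.
\emph{Transactions of the ACL} 10, 2022.

\bibitem{HAB} W.~Hesse, E.~Allender and D.~A.~M.~Barrington. Uniform
constant-depth threshold circuits for division and iterated multiplication.
\emph{Journal of Computer and System Sciences} 65, 2002.

\bibitem{Hofmeister} T.~Hofmeister. A note on the simulation of exponential
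threshold weights. In \emph{COCOON}, 1996.

\bibitem{Maass} W.~Maass. Bounds for the computational power and learning
complexity of analog neural nets. \emph{SIAM Journal on Computing} 26, 1997.

\bibitem{MTT} S.~Muroga, I.~Toda and S.~Takasu. Theory of majority decision
elements. \emph{Journal of the Franklin Institute} 271, 1961.

\bibitem{Radzik} T.~Radzik. Fractional combinatorial optimization. In
\emph{Handbook of Combinatorial Optimization}, Kluwer, 1998.

\bibitem{survey} L.~Strobl, W.~Merrill, G.~Weiss, D.~Chiang and D.~Angluin. What
formal languages can transformers express? A survey. \emph{Transactions of the
ACL} 12, 2024. arXiv:2311.00208.

\bibitem{Vaswani} A.~Vaswani et al. Attention is all you need. In
\emph{NeurIPS}, 2017.

\bibitem{Williams} R.~R.~Williams. Limits on representing Boolean functions by
linear combinations of simple functions: thresholds, ReLUs, and low-degree
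polynomials. arXiv:1802.09121, 2018.

\end{thebibliography}
\end{document}
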